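\documentclass[aps,prd,preprint,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\Tr{\mathop{\rm Tr}\nolimits}
\def\e{\epsilon}
\def\Ord{{\cal O}}
\def\eqn#1{eq.~(\ref{#1})}
\def\sect#1{section~\ref{#1}}

\begin{document}

\title{An On-Shell Recursion for One-Loop Amplitudes with Nearly Optimal Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algorithm for one-loop amplitudes in massless QCD whose cost is
nearly proportional to the number of box integrals. The trees at the corners
of all quadruple cuts obey a recursion relation, which follows from partial
fractioning on triple cuts and can be solved for many cuts at once. Its
large-mass limit supplies the box contribution to the rational terms, so no
quintuple cut is evaluated. For arbitrary helicities and generic momenta, all
integral coefficients and the rational part of a color-ordered $n$-point
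amplitude are obtained exactly in $\Ord(n^4\log^2 n)$ arithmetic operations.
Published algorithms scale as $n^8$ or $n^9$, and combining their best features
gives $n^6$. For color-dressed amplitudes the count is $\Ord(n^2\,4^n)$. In both
cases it exceeds the number $N_4$ of box coefficients by a factor of only
$\Ord(\log^2 N_4)$.
\end{abstract}

\maketitle

\section{Introduction}
\label{IntroSection}

Predictions for multi-jet final states at the Large Hadron Collider depend on
one-loop QCD amplitudes with many legs. These amplitudes are now computed
automatically, and the multiplicity that can be reached is limited by the time
spent at each phase-space point. It is therefore natural to ask how fast this
time has to grow with the number of legs $n$.

The unitarity method~\cite{BDDK} expresses a one-loop amplitude through scalar
integrals whose coefficients are built from trees. Britto, Cachazo and Feng
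(BCF) obtained the box coefficients from quadruple cuts~\cite{BCF}. Ossola,
Papadopoulos and Pittau (OPP)~\cite{OPP} and Forde~\cite{Forde} showed how to
isolate the triangles and bubbles. Berger {\it et al.}~\cite{BlackHat} combined
these ideas with a discrete Fourier projection in the program {\tt BlackHat}.
They obtained the rational terms from on-shell recursion, approximating the
residues at spurious poles by finite sums, and observed a mild growth in running
time up to eight gluons. The rational terms can also be found exactly, from
$D$-dimensional cuts~\cite{GKM} or from four-dimensional cuts with a shifted
mass~\cite{OPP2,Badger}. Ref.~\cite{EKMZ} reviews these methods.

The asymptotic cost was analyzed by Giele and Zanderighi~\cite{GZ}, who found
$n^9$ for a color-ordered amplitude: there are of order $n^5$ quintuple cuts,
and each tree costs $n^4$. By storing the external currents, the programs
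{\tt NGluon} and {\tt NJet} reach $n^8$~\cite{NGluon,NJet}. This is the lowest
published asymptotic count we know of for general helicities. Giele, Kunszt and
Winter gave a color-dressed version of exponential cost~\cite{GKW}. Recursive
methods based on tensor integrals~\cite{vanHameren,OpenLoops} are very efficient
at moderate $n$, but grow at least as $2^n$ even for a single ordering. Direct
numerical integration~\cite{BRW} has an inexpensive integrand, but returns a
Monte Carlo estimate.

A color-ordered amplitude has only $N_4=\binom{n}{4}$ box integrals, and a
color-dressed one has $N_4\simeq 4^n/4$. The unitarity algorithms cost much more
than $N_4$ because they compute new trees at the loop momentum of every cut. In
this paper we remove this overhead up to logarithms. We show that all integral
coefficients and the rational part can be computed, with no approximation, in
\begin{equation}
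\Ord\bigl(N_4\log^2 N_4\bigr)=
\begin{cases}
\Ord(n^4\log^2 n)\,, & \text{color-ordered},\\
\Ord(n^2\,4^n)\,, & \text{color-dressed},
\end{cases}
\label{MainResult}
\end{equation}
arithmetic operations.

The method rests on one observation. On a triple cut, a corner tree is a rational
function of one variable. Its poles lie at quadruple cuts, and its residues are
products of smaller corner trees of those cuts. The points at which we want to
evaluate it are again quadruple cuts. The corner trees of the boxes thus
determine one another, starting from a small number of seeds. Each step is the
evaluation of a sum of simple fractions at many points, a problem for which fast
algorithms are classical~\cite{FastEval}.

Several ingredients are borrowed. Building trees from their residues is the idea
of Britto, Cachazo, Feng and Witten~\cite{BCFW}. The pole structure of a whole
triple cut is used in refs.~\cite{Forde,BlackHat} to find triangle coefficients,
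and in ref.~\cite{ABP} to relate box coefficients in ${\cal N}=4$
super-Yang-Mills theory. Ref.~\cite{BBDI} gives recursion relations for certain
integral coefficients under shifts of external momenta. We take the triangle and
bubble projections from refs.~\cite{OPP,BlackHat}, and the formula for the
rational part from refs.~\cite{GKM,OPP2,Badger}. To our knowledge, the closed
recursion among corner trees, its seeding, its large-mass limit and the
bound~(\ref{MainResult}) are new. Our results are analytic operation counts, and
we do not report an implementation.

In \sect{CutsSection} we derive the recursion and use it to obtain the integral
coefficients. Section~\ref{RationalSection} treats the rational terms. In
\sect{ResultsSection} we count operations and compare with other methods.
Section~\ref{ConclusionsSection} contains our conclusions.

\section{Integral Coefficients from a Recursion on Triple Cuts}
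\label{CutsSection}

We consider an unrenormalized one-loop amplitude of massless QCD with $n\ge4$
incoming legs, in $D=4-2\e$ dimensions. Up to an overall normalization it has the
form
\begin{equation}
{\cal M}_n=\sum_S d_S I_4^S+\sum_S c_S I_3^S+\sum_S b_S I_2^S+R+\Ord(\e)\,,
\label{Basis}
\end{equation}
where $I_k^S$ are the scalar integrals with measure $d^D\ell/(i\pi^{D/2})$ and
$R$ is rational. We treat two cases together. An {\it ordered} amplitude is the
leading-color gluon amplitude or, more generally, a primitive
amplitude~\cite{Primitive}. A {\it dressed} amplitude is the full amplitude for
given external colors.

\subsection{Cuts and Corner Trees}

A {\it cluster} $A$ is a nonempty set of $|A|$ external legs, with total momentum
$K_A$. In the ordered case the legs must be cyclically consecutive. We write
$B\prec A$ if $B$ is a nonempty proper subset of $A$, which in the ordered case
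must be an initial segment of $A$. A {\it $k$-cut} $S=(A_1|\cdots|A_k)$ is a
partition of the legs into $k$ clusters arranged around the loop, respecting the
ordering if there is one. Cyclic rotations are identified. The number of $k$-cuts
is $N_k$, so that $N_4=\binom n4$ in the ordered case and
$N_4=4^{n-1}-3^n+3\cdot2^{n-1}-1$ in the dressed case.

Let $\ell_i$ be the four-dimensional part of the loop momentum entering $A_i$,
with $\ell_{i+1}=\ell_i+K_{A_i}$. The denominators are $D_i=\ell_i^2-\nu$, where
$\nu=\mu^2$ comes from the $(-2\e)$-dimensional components. We use Feynman gauge,
with ghosts. Let $V_A(\ell)$ be the four-dimensional numerator of a loop
propagator, multiplied by the sum of all vertices that attach one or two tree
currents~\cite{BG} containing exactly the legs of $A$. It is a matrix in the
flavor, spin and color of the loop line, and its size does not depend on $n$. As
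in refs.~\cite{vanHameren,OpenLoops}, the sum of Feynman diagrams
becomes\footnote{The trace includes the sign for anticommuting fields and, in the
dressed case, a factor $1/2$ for the two orientations of the loop. External
fermion wave functions are treated as anticommuting, which attaches a known sign
to each product of matrices.}
\begin{equation}
{\cal M}_n=\sum_k\sum_{(A_1|\cdots|A_k)}\int\frac{d^D\ell}{i\pi^{D/2}}\,
\frac{\Tr\bigl[V_{A_1}(\ell_1)\cdots V_{A_k}(\ell_k)\bigr]}{D_1\cdots D_k}+R_2\,.
\label{Diagrams}
\end{equation}
Here $R_2$ accounts for the $(-2\e)$-dimensional part of the
numerators~\cite{OPP2}, and we return to it in \sect{RationalSection}. Clusters
with more than $n-2$ legs occur only in scaleless diagrams and are dropped. A
quark propagator is never followed by a derivative vertex, so $V_A(\ell)$
{\it has degree at most one in} $\ell$. This is the only property of the vertices
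that the recursion uses.

When $\ell^2=\nu$, the denominator $(\ell+K_B)^2-\nu$ equals the linear function
\begin{equation}
L_B(\ell)=2\ell\cdot K_B+K_B^2\,.
\end{equation}
The {\it corner tree} of $A$ is the sum of all segments of the loop that absorb
the legs of $A$,
\begin{equation}
T_A(\ell)=V_A(\ell)+\sum_{B\prec A}
\frac{T_B(\ell)\,V_{A\setminus B}(\ell+K_B)}{L_B(\ell)}\,.
\label{Direct}
\end{equation}
Once expanded, $T_A$ has one term for each chain
$B_1\prec\cdots\prec B_{r-1}\prec A$. This term has $r$ vertices and the $r-1$
denominators $L_{B_j}$. We call the use of \eqn{Direct} at a single momentum a
{\it direct evaluation}. It costs $\Ord(|A|^2)$ operations in the ordered case
and $\Ord(3^{|A|})$ in the dressed case.

For disjoint $B$ and $C$ we have $L_{B\cup C}(\ell)=L_B(\ell)+L_C(\ell+K_B)$.
Consequently, the terms of $T_A$ that contain $1/L_B$ factorize:
\begin{equation}
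L_B\times\bigl(\text{terms containing }1/L_B\bigr)
=T_B(\ell)\,T_{A\setminus B}(\ell+K_B)\qquad\text{at }L_B(\ell)=0\,.
\label{Factorize}
\end{equation}
In the same way, cutting the propagators of $S$ in \eqn{Diagrams} gives
\begin{equation}
C_S=\Tr\bigl[T_{A_1}(\ell_1)\cdots T_{A_k}(\ell_k)\bigr]\,.
\label{CutProduct}
\end{equation}

We assume that the external momenta are {\it generic}, in the following sense:
\begin{itemize}
\item $K_A^2\ne0$ for clusters with $2\le|A|\le n-2$;
\item the Gram determinants of all 3-, 4- and 5-cuts are nonzero;
\item the Cayley determinants $\det[(\ell_i-\ell_j)^2]$ of all 4-, 5- and 6-cuts
are nonzero.
\end{itemize}
These conditions exclude a set of measure zero, because none of the polynomials
involved vanishes identically. Indeed, taking legs within the clusters collinear
reduces each determinant to one for massless four-, five- or six-point
kinematics, where it is known to be nonzero. For example, the box and pentagon
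Cayley determinants become $s^2t^2$ and $2s_{12}s_{23}s_{34}s_{45}s_{51}$.

For a $k$-cut with $k\le5$ and nonzero Gram determinant, let $\ell_\perp$ be the
component of $\ell_1$ orthogonal to the corner momenta. The equations
$D_1=\cdots=D_k=0$ are then equivalent to
\begin{equation}
\ell_1=\ell_\parallel+\ell_\perp\,,\qquad
\ell_\perp^2=\nu-\nu_S\,,\qquad \nu_S\equiv\ell_\parallel^2\,,
\label{CutSolution}
\end{equation}
where $\ell_\parallel$ is a fixed vector in the span of the corner momenta. The
Cayley determinant equals $-(-2)^k\nu_S$ times the Gram determinant. For a 2-cut,
$\nu_S=K_{A_1}^2/4$.

We call $\nu$ {\it admissible} if it differs from $\nu_S$ for every 4-cut, every
5-cut and every 2-cut with $K_{A_1}^2\neq0$. In particular, $\nu=0$ is
admissible. For admissible $\nu$, every 4-cut has two distinct solutions, and no
5-cut has a solution.

\subsection{Form of the Integrand}

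We use the standard decomposition of a one-loop
integrand~\cite{OPP,GKM,EKMZ}. A diagram with $k$ denominators, and a numerator
of degree at most $k$, is a sum of terms attached to subsets of its denominators:
\begin{align}
&\sum\frac{e\,\nu}{D_1\cdots D_5}
+\sum\frac{d+d^{[1]}\tau+d^{[2]}\nu+d^{[3]}\nu\tau+d^{[4]}\nu^2}{D_1\cdots D_4}
\nonumber\\
&\qquad+\sum\frac{H_3+\nu H_1}{D_1D_2D_3}+\sum\frac{H_2+\nu H_0}{D_1D_2}
+\text{scaleless terms}\,.
\label{Decomposition}
\end{align}
Here $\tau=\eta\cdot\ell$, where $\eta$ is a vector normal to the corner momenta
of the box. Each $H_j$ is a harmonic polynomial in $\ell_\perp$ of degree at most
$j$. The scaleless terms are tadpoles and bubbles with lightlike momentum. They
integrate to zero and do not contribute to any cut that we evaluate.

We recall how \eqn{Decomposition} arises. The components of $\ell$ along the
corner momenta are constants plus differences of denominators, and
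$\ell_\perp^2$ equals $\nu-\nu_S$ plus terms containing a denominator. Moreover,
some linear combination of any six denominators equals one. Repeated use of these
relations keeps the degree of each numerator at or below its number of
denominators, with $\nu$ counted as degree two.

Neither $\tau$ nor $\ell_\perp$ depends on which $\ell_i$ is used to define it.
We may therefore add up, over all diagrams, the numerators attached to a given
cut $S$, with no need for a common momentum routing. We denote the constant terms
of $H_3$, $H_1$, $H_2$ and $H_0$ by $c_S$, $c_S^{[2]}$, $b_S$ and $b_S^{[2]}$.
Terms odd in $\tau$ and homogeneous harmonic polynomials of positive degree
integrate to zero. Thus $d_S$, $c_S$ and $b_S$ are the coefficients in
\eqn{Basis}.

At fixed $\nu$ the pentagons can be eliminated, by a version of the identity of
van Neerven and Vermaseren~\cite{vNV}. For a 5-cut write $\ell_a=y_a+z$, where
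$z=\ell_1-\ell_\parallel$, so that the $y_a$ are fixed and $y_a^2=\nu_S$. Then
$D_a=z^2+2z\cdot y_a+\nu_S-\nu$. Define $\lambda_a$ by $\sum_a\lambda_a=1$ and
$\sum_a\lambda_ay_a=-z/2$. It follows that $\sum_a\lambda_aD_a=\nu_S-\nu$, or
\begin{equation}
\frac{\nu}{D_1\cdots D_5}=\frac{\nu}{\nu_S-\nu}\sum_{a=1}^5
\frac{\lambda_a}{\prod_{b\ne a}D_b}\,.
\label{Pentagon}
\end{equation}
The function $\lambda_a$ is affine in $z$, independent of $\nu$, and constant
along $y_b-y_c$ for $b,c\neq a$. It is therefore an affine function of the
variable $\tau$ of the box that omits $D_a$.

At any admissible $\nu$, then, the integrand contains only boxes, triangles and
bubbles. The triangle and bubble numerators are those of \eqn{Decomposition}. The
box numerators have the form $d_S(\nu)+\tilde d_S(\nu)\tau$. The prefactor in
\eqn{Pentagon} vanishes at $\nu=0$ and is bounded at infinity, so
\begin{equation}
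d_S(0)=d_S\,,\qquad \lim_{\nu\to\infty}\frac{d_S(\nu)}{\nu^2}=d_S^{[4]}\,.
\label{BoxLimits}
\end{equation}
In the rest of this section $\nu$ is any fixed admissible value.

\subsection{Box Coefficients}
\label{BoxSection}

On the two solutions of a quadruple cut we have the relation of BCF and OPP,
\begin{equation}
d_S(\nu)+\tilde d_S(\nu)\,\tau=C_S\,,
\label{BoxCut}
\end{equation}
which determines both coefficients. By \eqn{CutProduct}, all we need is the value
of each corner tree on each solution of each 4-cut. We call these $8N_4$ matrices
the {\it corner values}.

Consider a triple cut $(A|X|Y)$ with the corner $A$ singled out, and let $\ell$
be the momentum entering $A$. Choose null vectors $e_\pm$ orthogonal to $K_A$ and
$K_X$, with $2e_+\cdot e_-=1$. The cut is the conic
\begin{equation}
\ell=\ell_\parallel+u\,e_++v\,e_-\,,\qquad uv=\rho\equiv\nu-\nu_S\,.
\label{Conic}
\end{equation}
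For $\rho\ne0$ we parametrize it by $u=t$, $v=\rho/t$. For $\rho=0$, which occurs
at $\nu=0$ when a corner is massless, it consists of the two lines $v=0$ and
$u=0$.

For $B\prec A$ write
\begin{equation}
L_B=\alpha_Bu+\beta_Bv+\gamma_B\,,\qquad \sigma_B\equiv\alpha_Bu-\beta_Bv\,,
\end{equation}
where $\alpha_B=2K_B\cdot e_+$ and $\beta_B=2K_B\cdot e_-$. The product
$\alpha_B\beta_B$ is the square of the transverse part of $K_B$. It is nonzero
because the 4-cut $(B|A\setminus B|X|Y)$ has a nonzero Gram determinant. The two
solutions $\ell_B^\pm$ of this 4-cut are the zeros of $L_B$ on the conic. They
are located at
\begin{equation}
\sigma_B=\pm r_B\,,\qquad r_B^2=\gamma_B^2-4\alpha_B\beta_B\,\rho\,,
\end{equation}
and $r_B\neq0$ since they are distinct. From the corner values of this 4-cut we
form
\begin{equation}
Q_B^\pm=T_B(\ell_B^\pm)\,T_{A\setminus B}(\ell_B^\pm+K_B)\,.
\label{Residues}
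\end{equation}

Our basic relation states that, everywhere on the conic,
\begin{equation}
T_A(\ell)=P_0+P_+u+P_-v+\sum_{B\prec A}\frac{1}{2L_B}
\left[Q_B^++Q_B^-+\bigl(Q_B^+-Q_B^-\bigr)\frac{\sigma_B}{r_B}\right],
\label{Recursion}
\end{equation}
where $P_0$ and $P_\pm$ are constant matrices.

To prove it, consider one chain in the expansion of $T_A$. Each of its
denominators has only simple zeros on the conic. Two of them, $L_B$ and $L_{B'}$
with $B\prec B'$, cannot vanish together, since a common zero would solve the
5-cut $(B|B'\setminus B|A\setminus B'|X|Y)$. Each chain therefore has only simple
poles. By \eqn{Factorize}, the chains containing $1/L_B$ have the total singular
part $Q_B^\pm/L_B$ at $\ell_B^\pm$. This is also the singular part of the term
labeled $B$ in \eqn{Recursion}.\footnote{In the dressed case two subsets that are
not nested might share a zero. They never occur in the same chain, so their
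singular parts simply add.} The difference between $T_A$ and the sum over $B$ is
thus regular at all finite points of the conic.

Next let $u$ or $v$ become large. Each $L_B$ grows linearly, because $\alpha_B$
and $\beta_B$ are both nonzero. A chain has one more vertex than denominators, so
it grows at most linearly, while the sum over $B$ remains bounded. For
$\rho\neq0$ the difference is therefore a Laurent polynomial in $t$ containing
only $t^{-1}$, $t^0$ and $t^1$. For $\rho=0$ it is a polynomial of degree at most
one on each line. The two polynomials agree at $u=v=0$, which is not a pole
because $\gamma_B^2=r_B^2\neq0$. In both cases the difference has the form
$P_0+P_+u+P_-v$, which proves \eqn{Recursion}.

It remains to find $P_0$ and $P_\pm$. They are fixed by the values of $T_A$ at
three points of the conic that are not collinear in the $(u,v)$ plane. Direct
evaluation on every triple cut would cost of order $n^5$ or $5^n$ operations in
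total, which is too much. However, the conics belonging to the same $A$ intersect
one another, and most of them can inherit the required values.

We process the triple cuts $(A|X|Y)$, with every choice of the distinguished
corner, in order of increasing $|A|$. At fixed $|A|$ we take them in order of
increasing $|X|$. For each one we carry out three steps.
\begin{enumerate}
\item Form $Q_B^\pm$ for all $B\prec A$ from stored corner values.
\item If $|X|\le2$, evaluate $T_A$ directly at three generic non-collinear points
of the conic. We call these triple cuts the {\it seeds}. If $|X|\geq3$, choose
$X_1\prec X_2\prec X$ with $|X_1|=1$ and $|X_2|=2$. Retrieve the stored values of
$T_A$ on both solutions of $(A|X_1|X\setminus X_1|Y)$, and on one solution of
$(A|X_2|X\setminus X_2|Y)$. In either case, solve \eqn{Recursion} at the three
points for $P_0$ and $P_\pm$.
\item For every $Z\prec Y$, evaluate \eqn{Recursion} on both solutions of
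$(A|X|Z|Y\setminus Z)$, and store the results.
\end{enumerate}

Let us check that the procedure closes. Any corner of any 4-cut can be rotated to
the first position, and its values are then produced by step~3 for exactly one
triple cut. Step~1 uses only corners with fewer legs than $A$, which have already
been computed. For $|A|=1$ it is empty. The values retrieved in step~2 were
produced by the triple cuts $(A|X_j|(X\setminus X_j)\cup Y)$, which come earlier
because $|X_j|<|X|$.

The retrieved points lie on the present conic, and they are not collinear. The
first two are distinct and span the line $L_{A\cup X_1}=0$. If the third lay on
this line, it would solve the 5-cut
$(A|X_1|X_2\setminus X_1|X\setminus X_2|Y)$. Finally, no quadruple-cut solution
used in steps~2 and~3 is a zero of an $L_B$ with $B\prec A$, since this too would
solve a 5-cut. By induction we obtain all corner values, and hence all box
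numerators.

\subsection{Triangle Coefficients}

The recursion leaves us with the representation~(\ref{Recursion}) for all three
corners of every triple cut. The product $C_S$ can therefore be evaluated
anywhere on the conic at a cost proportional to the number of its poles. We now
follow refs.~\cite{OPP,BlackHat} and subtract the boxes,
\begin{equation}
C_S-\sum_{S'}\frac{d_{S'}(\nu)+\tilde d_{S'}(\nu)\,\tau_{S'}}{D_{S'}}
=c_S+\nu c_S^{[2]}+\sum_{j=1}^3\bigl(f_j\,u^j+g_j\,v^j\bigr)\,.
\label{TriangleCut}
\end{equation}
The sum runs over the 4-cuts $S'$ obtained by splitting one cluster of $S$, and
$D_{S'}$ is the additional denominator. The right-hand side is the triangle
numerator $H_3+\nu H_1$.

For $\rho\ne0$ it is a Laurent polynomial in $t$ with powers from $-3$ to $3$.
The discrete Fourier projection of ref.~\cite{BlackHat}, on the seven points
$t=t_0e^{2\pi ij/7}$ with generic $t_0$, returns all its coefficients exactly.
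For $\rho=0$ it is a cubic on each line, and four points on each line suffice.

\subsection{Bubble Coefficients}

Double cuts are few enough that we can evaluate their corner trees directly. For
a 2-cut with $K_{A_1}^2\ne0$, we subtract from $C_S$ the triangle and box terms
of all cuts that refine $S$. The remainder $\Delta_S(\ell_\perp)=H_2+\nu H_0$ is
a harmonic polynomial of degree at most two, evaluated on the complex sphere
$\ell_\perp^2=\rho$, where $\rho=\nu-\nu_S\neq0$.

Let $e_1,e_2,e_3$ be a generic basis of the transverse space with
$e_i\cdot e_j=\delta_{ij}$. The sphere is not contained in any plane $L_B=0$, so
the points $\pm\sqrt\rho\,e_j$ avoid all poles. On averaging over these points,
the linear terms cancel in pairs and the quadratic terms cancel because they are
traceless. Hence
\begin{equation}
b_S+\nu b_S^{[2]}=\frac16\sum_{j=1}^3
\Bigl[\Delta_S\bigl(\sqrt\rho\,e_j\bigr)+\Delta_S\bigl(-\sqrt\rho\,e_j\bigr)\Bigr]\,.
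\label{BubbleCut}
\end{equation}
A single pass through eqs.~(\ref{BoxCut}), (\ref{TriangleCut})
and~(\ref{BubbleCut}) at $\nu=0$ gives all the integral coefficients in
\eqn{Basis}.

\section{Rational Contributions}
\label{RationalSection}

\subsection{General Structure}

We write $R=R_1+R_2$, where $R_1$ comes from the powers of $\nu$ in the
numerators of \eqn{Decomposition}. The required integrals are
known~\cite{GKM,OPP2,Badger}. Up to terms of order $\e$, they are
\begin{equation}
I_5[\nu]=I_4[\nu]=0\,,\qquad I_4[\nu^2]=-\frac16\,,\qquad
I_3[\nu]=\frac12\,,\qquad I_2[\nu]=-\frac{K^2}{6}\,,
\end{equation}
where $K$ is the momentum flowing through the bubble. Therefore
\begin{equation}
R_1=-\frac16\sum_S d_S^{[4]}+\frac12\sum_S c_S^{[2]}
-\frac16\sum_S K_S^2\,b_S^{[2]}\,.
\label{R1}
\end{equation}

The term $R_2$ is a sum of tree diagrams, each containing exactly one special
vertex with at most four legs~\cite{OPP2}. These vertices are listed for QCD in
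ref.~\cite{R2QCD}, and they carry the dependence on the regularization scheme.
The sum can be computed by Berends-Giele recursion, at the cost of a tree
amplitude~\cite{vanHameren}.

The constant terms in eqs.~(\ref{TriangleCut}) and~(\ref{BubbleCut}) are linear
in $\nu$. A second pass through \sect{CutsSection}, at any admissible
$\nu\neq0$, thus determines $c_S^{[2]}$ and $b_S^{[2]}$ exactly. Only
$d_S^{[4]}$ remains. The function $d_S(\nu)$ has a pole for each adjacent
pentagon, so a fixed number of samples does not determine it unless the pentagons
are subtracted. There are too many pentagons for our purpose. We use instead the
large-mass limit of refs.~\cite{OPP2,Badger}, and show that it has a recursion of
its own.

\subsection{Recursion for the Large-Mass Limit}
\label{LargeMassSection}

Define $W_A(w)$ from $T_A$ by keeping only the linear part of each vertex,
evaluated on the vector $w$, and by replacing each $L_B$ with $2w\cdot K_B$. It
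is homogeneous of degree one in $w$. If $w\cdot K_B\ne0$ for all $B\prec A$, then
for bounded $\ell_0$,
\begin{equation}
T_A(\ell_0+\lambda w)=\lambda\,W_A(w)+\Ord(1)\qquad\text{as }\lambda\to\infty\,.
\label{Eikonal}
\end{equation}

The solutions of a 4-cut are $\ell_1=\ell_\parallel\pm\lambda\eta$, with
$\lambda^2\eta^2=\nu-\nu_S$. We have $\eta^2\ne0$ because the box Gram
determinant is nonzero. We also have $\eta\cdot K_B\neq0$ for every
$B\prec A_i$, because the pentagon Gram determinants are nonzero.
Equations~(\ref{BoxLimits}), (\ref{BoxCut}) and~(\ref{Eikonal}) then give
\begin{equation}
d_S^{[4]}=\frac{\Tr\bigl[W_{A_1}(\eta)\,W_{A_2}(\eta)\,W_{A_3}(\eta)\,
W_{A_4}(\eta)\bigr]}{(\eta^2)^2}\,.
\label{d4}
\end{equation}

Now return to the triple cut $(A|X|Y)$, and let $w=ue_++ve_-$ range over its
transverse plane. This plane contains the normals of all 4-cuts that refine the
triple cut. In particular, the normal of $(B|A\setminus B|X|Y)$ is
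$\eta_B=\alpha_Be_--\beta_Be_+$. The counterpart of \eqn{Recursion} is
\begin{equation}
W_A(w)=P_+u+P_-v-\sum_{B\prec A}
\frac{W_B(\eta_B)\,W_{A\setminus B}(\eta_B)}{\alpha_B\beta_B}\,
\frac{uv}{\alpha_Bu+\beta_Bv}\,,
\label{EikonalRecursion}
\end{equation}
with the same matrices $P_\pm$ as before.

For the proof, note that the denominators $2w\cdot K_B=\alpha_Bu+\beta_Bv$ of one
chain are pairwise non-proportional, again because the pentagon Gram determinants
are nonzero. All poles are therefore simple. The pole belonging to $B$ lies on
the line $w=\lambda\eta_B$. There the chains containing it factorize as in
\eqn{Factorize}, with numerator
$\lambda^2W_B(\eta_B)W_{A\setminus B}(\eta_B)$. On the same line
$uv=-\lambda^2\alpha_B\beta_B$, so the sum in \eqn{EikonalRecursion} reproduces
every pole.

What is left is a rational function of $u$ and $v$, homogeneous of degree one and
free of poles, and so it is linear. The sum over $B$ vanishes at $w=e_\pm$, and
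the coefficients of this linear function are thus $W_A(e_\pm)$. Sending $u$ or
$v$ to infinity in \eqn{Recursion} and comparing with \eqn{Eikonal} shows that
$W_A(e_\pm)=P_\pm$. This proves \eqn{EikonalRecursion}.

Since $P_\pm$ are known from \sect{BoxSection}, this recursion needs no seeds. We
go through the triple cuts in order of increasing $|A|$, and evaluate
\eqn{EikonalRecursion} on the normal of $(A|X|Z|Y\setminus Z)$ for every
$Z\prec Y$. The right-hand side involves only smaller corners, each evaluated on
the normal of a 4-cut to which it belongs. Different normalizations of the same
normal are related by homogeneity. In this way we obtain every factor in
\eqn{d4}, and the rational part is complete.

\section{Results}
\label{ResultsSection}

We now establish \eqn{MainResult}. We count additions, multiplications,
divisions and square roots of complex numbers. Constants may depend on the
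numbers of colors and flavors, but not on $n$ or on the helicities. The
$\Ord(N_4)$ scalar integrals are known functions, and each is evaluated once. The
second value of $\nu$ and the sample points need only avoid finitely many
algebraic conditions. A random choice does so with probability one, and the
output does not depend on the choice.

We need two standard facts~\cite{FastEval}. Polynomials of degree at most $m$ can
be multiplied in $\Ord(m\log m)$ operations, and such a polynomial can be
evaluated at $m$ given points in $\Ord(m\log^2m)$ operations. Suppose that we are
given $p$ fractions in one variable, with numerators and denominators of degree
at most two, and $2q$ points at which no denominator vanishes. Adding the
fractions pairwise along a balanced binary tree, and then evaluating the
resulting numerator and denominator, gives their sum at all the points in
\begin{equation}
\Ord\bigl(m\log^2m\bigr)\,,\qquad m=p+q+2\,,
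\label{FastSum}
\end{equation}
operations. The poles need not be distinct.

Step~3 of \sect{BoxSection} is a problem of this kind for each matrix element.
Here $p$ is the number of $B\prec A$ and $q$ is the number of $Z\prec Y$. The
variable is $t$ if $\rho\ne0$, and the two lines are treated separately if
$\rho=0$. Equation~(\ref{EikonalRecursion}), divided by $v$, is a problem of the
same kind in the variable $u/v$. We may divide by $v$ because $uv=\eta^2\neq0$ at
the required points.

A triple cut with a distinguished corner, together with a choice of $B$, is the
same thing as a 4-cut with a distinguished corner. The same holds for a choice of
$Z$. Summing over the $3N_3=\Ord(N_4)$ triple cuts processed, we find
\begin{equation}
\sum p=\sum q=4N_4\,.
\label{Counting}
\end{equation}
In the ordered case $m\le n$, and in the dressed case $m\leq2^n$. In both,
$\log m=\Ord(\log N_4)$. By eqs.~(\ref{FastSum}) and~(\ref{Counting}), all the
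evaluations together cost $\Ord(N_4\log^2N_4)$.

The remaining parts of the calculation are no more expensive.
\begin{itemize}
\item The external currents, the matrices $V_A$ and the term $R_2$ follow from
Berends-Giele recursion with at most four-point vertices. They cost $\Ord(n^4)$
in the ordered case and $\Ord(4^n)$ in the dressed case.
\item In the ordered case there are $\Ord(n^2)$ seeds, each costing $\Ord(n^2)$.
In the dressed case each $A$ has at most $n^2$ seeds, and $\sum_A3^{|A|}\le4^n$.
The totals are $\Ord(n^4)$ and $\Ord(n^2\,4^n)$.
\item Apart from the seeds, steps~1 and~2 cost $\Ord(p+1)$ for each triple cut.
The triangle projection uses a bounded number of evaluations of \eqn{Recursion}
for each corner, and one subtraction for each adjacent box. By \eqn{Counting} all
of this costs $\Ord(N_4)$.
\item The direct evaluations on double cuts cost $\Ord(n^4)$ or $\Ord(4^n)$. Each
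triangle is subtracted from at most three double cuts and each box from at most
six, which adds $\Ord(N_4)$.
\item Equations~(\ref{BoxCut}), (\ref{R1}) and~(\ref{d4}) cost $\Ord(N_4)$.
\end{itemize}
The whole calculation consists of two passes at finite $\nu$ and one in the
large-mass limit. This proves \eqn{MainResult}. The storage required is
$\Ord(N_4)$ numbers.

If the sums in step~3 are instead done term by term, they cost $\Ord(pq)$ each,
and $\sum pq=5N_5$. This elementary version of the algorithm takes $\Ord(n^5)$ or
$\Ord(5^n)$ operations.

\begin{table}
\caption{Growth of the operation count for a complete one-loop amplitude with
general helicities. The first three rows are taken from the literature. The next
two are our own counts for evaluating each cut separately with \eqn{Direct}.
\label{ScalingTable}}
\vskip .3cm
\begin{tabular}{||l|c|c||}
\hline
method & ordered & dressed\\
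\hline\hline
tensor-integral recursion~\cite{vanHameren} & $n^4\,2^n$ & \\
$D$-dimensional unitarity~\cite{GZ} & $n^9$ & \\
the same with stored currents~\cite{NGluon,NJet} & $n^8$ & \\
\hline
stored vertices, with quintuple cuts & $n^7$ & $7^n$\\
stored vertices, without quintuple cuts & $n^6$ & $6^n$\\
\hline
this paper, term-by-term sums & $n^5$ & $5^n$\\
this paper, fast sums & $\;n^4\log^2n\;$ & $\;n^2\,4^n\;$\\
\hline
number of boxes & $n^4$ & $4^n$\\
\hline
\end{tabular}
\end{table}

Table~\ref{ScalingTable} compares these results with earlier methods. To make the
comparison fair, we include what can be gained from known ingredients alone, by
storing the matrices $V_A$ and by using the large-mass limit to avoid quintuple
cuts. The entries in those two rows are the costs of direct evaluation summed
over 5-cuts and 4-cuts, respectively. The dressed algorithm of ref.~\cite{GKW}
evaluates the quintuple cuts one by one. More generally, any method that treats
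the boxes separately, and visits every pole of every corner, performs at least of
order $N_5$ steps. Our fast version goes below this number because it shares the
work among all boxes on a triple cut.

Little room is left for a method that lists the box coefficients, since the list
has $N_4$ entries. Nor is the list mostly zeros. Consider the ordered gluon
amplitude, and a box with at least three legs at every corner. All but
$\Ord(n^3)$ boxes are of this type. Assign exactly one negative helicity to each
of two adjacent corners, and exactly one positive helicity to each of the other
two. Now take the residue of $d_S$ at $K_{A_1}^2=\cdots=K_{A_4}^2=0$. Only one
helicity is possible for each intermediate gluon. The residue is then a product
of four maximally helicity-violating (MHV) or conjugate trees and the four-gluon
box coefficient for helicities $({+}{+}{-}{-})$, none of which vanishes. Because
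$d_S$ is linear in each polarization vector, all these boxes have nonzero
coefficients when the polarizations are generic.

This lower bound concerns the representation~(\ref{Basis}). It does not apply to
special helicities, such as MHV amplitudes, for which most boxes vanish. In the
dressed case a polynomial cost should not be expected from any representation,
since permanents can already be recovered from dressed tree
amplitudes~\cite{Zhang}.

Our counts refer to exact arithmetic, and they do not imply a gain at the
multiplicities of current phenomenology. We have not studied round-off errors.
Inverse Gram determinants appear here as they do in other reduction methods, and
fast polynomial arithmetic can be poorly conditioned in floating point. A
practical program might therefore begin with the term-by-term version.
Alternatively, the sums in step~3 are of Cauchy type, so they could be evaluated
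to a prescribed accuracy by the fast multipole method~\cite{FMM}.

\section{Conclusions}
\label{ConclusionsSection}

We have shown that a one-loop amplitude in massless QCD can be reduced exactly to
scalar integrals, rational part included, in $\Ord(N_4\log^2N_4)$ operations,
where $N_4$ is the number of boxes. For a color-ordered amplitude this lowers the
best published scaling we know of, $n^8$, to $n^4\log^2n$. For a color-dressed
amplitude it lowers the base of the exponential to four. Among methods that list
the box coefficients, neither the power of $n$ in the first case nor the base in
the second can be reduced further.

The gain comes from applying the analytic structure of the triple cut to each
corner tree separately. Equation~(\ref{Recursion}) then relates the corner trees
of different boxes, and only $\Ord(n^2)$ triple cuts of an ordered amplitude need
a direct evaluation. Equation~(\ref{EikonalRecursion}) does the same for the box
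contribution to the rational terms, without any quintuple cuts or spurious-pole
residues.

Several questions remain open. The proof of \eqn{Recursion} uses only the
linearity of the vertices and of the cut denominators, so we expect it to carry
over to massive particles. A full treatment would also have to include tadpoles
and bubbles with lightlike momentum. We do not know whether the factor
$\log^2N_4$ can be removed. Finally, an implementation will be needed to assess
the numerical stability of the recursion, and to find the multiplicity at which
it overtakes existing programs.

\end{document}
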